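\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\vecrz}{vec}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Generalized Frobenius Norm Bounds:\\ When Does a Lossless S-lemma Exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An S-lemma of Huang, Camlibel and van Waarde decides, by a linear matrix inequality (LMI), whether a quadratic matrix inequality (QMI) holds on an ellipsoid of $q\times p$ matrices. It requires the weight of the ellipsoid to have the form $Q_{22}\otimes I$. We determine how far this assumption can be relaxed. The S-lemma extends to a larger class of ellipsoids, which we call of product type. For nondegenerate ellipsoids and all $(p,q)\neq(2,2)$, we prove the converse: outside this class no LMI is exact, whatever its size and number of auxiliary variables. For generic ellipsoids with $p\geq2$ and $q\geq6$, this remains true for the concave QMIs used in control design. Finally, we remove the structural assumption altogether by using a sequence of LMIs, with an explicit bound on the order needed.
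\end{abstract}

\begin{IEEEkeywords}
Data-driven control, S-lemma, LMIs, spectrahedral shadows.
\end{IEEEkeywords}

\section{Introduction}
Noisy measurements determine a linear system only up to a set of compatible models. Data-driven analysis and design therefore ask whether a specification holds on that entire set. When both the noise bound and the specification are QMIs, matrix S-lemmas and Petersen's lemma turn this question into an LMI \cite{vWCM,QMI,BDT}. Other uncertainty sets are often replaced by outer approximations of QMI form \cite{KS}.

Huang, Camlibel and van Waarde \cite{HCW} recently considered noise bounded by one quadratic inequality in the vectorized noise matrix. The compatible systems then form an ellipsoid with some weight $N_{22}$. Their main theorem gives an exact LMI when $N_{22}=Q_{22}\otimes I$, and they leave the relaxation of this assumption as an open problem.

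Results from robust optimization do not settle this problem. Robust LMIs with ellipsoidal uncertainty are NP-hard in general \cite{BN}, but this neither excludes a large LMI nor says anything about a given ellipsoid. Indeed, for the related robust second-order cone constraints, Hildebrand \cite{Hil} found an exact LMI with auxiliary variables for \emph{every} ellipsoid; see also \cite{BA}. Sum-of-squares relaxations \cite{SH} apply very generally, but are guaranteed to be exact only asymptotically.

In this paper, we characterize the ellipsoids that admit an exact LMI. Our contributions are the following.
\begin{enumerate}
\item We extend \cite[Thm.~1]{HCW} to ellipsoids of \emph{product type} (Theorem~\ref{th:suff}). If $N_{22}<0$, this means that $-N_{22}^{-1}$ is a Kronecker product plus any sum of Kronecker products of skew-symmetric matrices.
\item We prove that a nondegenerate ellipsoid of $q\times p$ matrices, $(p,q)\neq(2,2)$, admits an exact LMI \emph{if and only if} it is of product type (Theorem~\ref{th:main}). This is our main result. It covers all dimensions arising in state feedback, where $q>p$.
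\item We show that restricting to concave QMIs does not restore an exact LMI for generic ellipsoids with $p\geq2$ and $q\geq6$ (Theorem~\ref{th:concave}).
\item We give necessary and sufficient conditions for every ellipsoid, in terms of LMIs of increasing order (Theorem~\ref{th:all}).
\end{enumerate}

Our impossibility proofs follow the strategy of Scheiderer \cite{Sch}, in the form given by Fawzi \cite{Faw}: an LMI representation yields sums of squares of smooth functions, and rescaling near a point yields sums of squares of polynomials. What we add is an anisotropic rescaling along a cusp, and a proof that such cusps occur for every ellipsoid not of product type. Theorem~\ref{th:all} adapts an averaging argument of Reznick \cite{Rez}, which was developed for matrix polynomials in \cite{FF}.

Section~\ref{s:pre} states the problem, and Section~\ref{s:prod} introduces ellipsoids of product type. Section~\ref{s:meth} proves the converse results and the general S-lemma. Sections~\ref{s:dd} and~\ref{s:ex} contain consequences for control and examples, and Section~\ref{s:con} lists what remains open.

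\subsection*{Notation}
We follow \cite{HCW}. Thus $\mathbb{S}^{p,q}$ consists of the symmetric matrices with diagonal blocks of sizes $p$ and $q$, and $\mathbf{\Pi}_{p,q}$ of those $\Pi\in\mathbb{S}^{p,q}$ with $\Pi_{22}\leq0$, $\ker\Pi_{22}\subseteq\ker\Pi_{12}$ and $\Pi|\Pi_{22}:=\Pi_{11}-\Pi_{12}\Pi_{22}^\dagger\Pi_{21}\geq0$. For $M\in\mathbb{S}^{p,q}$, $\xi\in\R^{p+q}$ and $Z\in\R^{q\times p}$, we write
$$
M[\xi]:=\xi^\top M\xi,\qquad M_Z:=\begin{bmatrix}I\\Z\end{bmatrix}^{\top}M\begin{bmatrix}I\\Z\end{bmatrix}.
$$
The sets $\cZ_q(M)$ and $\cZ_q^+(M)$ consist of all $Z$ with $M_Z\geq0$ and $M_Z>0$, respectively. We identify quadratic forms with symmetric matrices. The Euclidean norm is $\|\cdot\|$, its closed unit ball is $\mathbb{B}$, and $e_i$ is the $i$-th unit vector.

\section{Preliminaries}\label{s:pre}
We first recall the setting of \cite{HCW} and then say precisely what an exact LMI is.

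\subsection{Data and noise}
Consider $x(t+1)=Ax(t)+Bu(t)+w(t)$ with $n$ states and $m\geq1$ inputs. An experiment of length $T$ gives $X_+=\begin{bmatrix}A&B\end{bmatrix}D+W$. Here, the columns of $X_+$, $D$ and $W$ are $x(t+1)$, $(x(t),u(t))$ and $w(t)$. The noise satisfies $\vecrz(W)\in\cZ_{nT}(\Phi)$ for a given $\Phi\in\mathbf{\Pi}_{1,nT}$.

Put $p=n$, $q=n+m$ and $Z=\begin{bmatrix}A&B\end{bmatrix}^\top$. By \cite[Sec.~IV]{HCW}, the systems compatible with the data form the set
$$
\cE(N):=\{Z\in\R^{q\times p}\mid\vecrz(Z^\top)\in\cZ_{qp}(N)\},
$$
where $N\in\mathbf{\Pi}_{1,qp}$ is computed from the data and
\begin{equation}\label{eq:N22}
N_{22}=(D\otimes I)\Phi_{22}(D^\top\otimes I).
\end{equation}
Until Section~\ref{s:dd}, we let $p$, $q$ and $N\in\mathbf{\Pi}_{1,qp}$ be arbitrary. We call $N$ \emph{regular} if $N_{22}<0$ and $N|N_{22}>0$, that is, if $\cE(N)$ is bounded with nonempty interior. We study the cones
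\begin{align*}
\cC^+(N)&:=\{M\in\mathbb{S}^{p,q}\mid\cE(N)\subseteq\cZ_q^+(M)\},\\
\cC(N)&:=\{M\in\mathbb{S}^{p,q}\mid\cE(N)\subseteq\cZ_q(M)\}.
\end{align*}

\subsection{Existing S-lemmas}
We will use the matrix S-lemma \cite[Thm.~4.10, Cor.~4.13]{QMI} in the form stated in \cite[Lem.~3]{HCW}.

\begin{lemma}\label{l:S}
Let $M\in\mathbb{S}^{p,q}$ and $Q\in\mathbf{\Pi}_{p,q}$, with $M_{22}\leq0$ or $Q_{22}<0$. Then $\cZ_q(Q)\subseteq\cZ_q^+(M)$ if and only if
\begin{equation}\label{eq:LMI}
M-\alpha Q\geq\diag(\beta I_p,0)\quad\text{for some }\alpha\geq0,\ \beta>0.
\end{equation}
\end{lemma}

Assuming $N_{22}=Q_{22}\otimes I_p$, \cite[Thm.~1]{HCW} constructs a matrix $Q$ such that $M\in\cC^+(N)$ is equivalent to \eqref{eq:LMI} whenever $M_{22}\leq0$ or $N_{22}<0$.

\subsection{Problem statement}
For other $N$, one might hope for an LMI more elaborate than \eqref{eq:LMI}. We allow any LMI at all.

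\begin{definition}
An \emph{LMI test} is a set
$$
\cT=\{M\in\mathbb{S}^{p,q}\mid L(M,w)\geq0\text{ for some }w\in\R^k\},
$$
where $k$ is finite and $L$ is an affine map into symmetric matrices of any size. The test is \emph{sound} if $\cT\subseteq\cC(N)$, and \emph{lossless} if $\cC^+(N)\subseteq\cT\subseteq\cC(N)$.
\end{definition}

The coefficients of $L$ may depend on $N$ in any way. Strict inequalities are included, since $P>0$ if and only if $\left[\begin{smallmatrix}P&I\\I&P'\end{smallmatrix}\right]\geq0$ for some $P'$. An exact LMI for either $\cC^+(N)$ or $\cC(N)$ is a lossless test.

\begin{problem}
Determine the matrices $N$ that admit a lossless LMI test.
\end{problem}

\section{Ellipsoids of product type}\label{s:prod}
Whether $M_Z>0$ on a set of matrices $Z$ depends only on the \emph{slices} $\{Zx\}$ of that set, for $x\neq0$. This observation underlies the proof in \cite{HCW}, and we begin by computing the slices of $\cE(N)$ for general $N$. Define $c:=N|N_{22}$,
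$$
\Sigma:=-N_{22}^\dagger,\qquad\Gamma(x):=(I_q\otimes x^\top)\Sigma(I_q\otimes x),
$$
and define $Z_0$ by $\vecrz(Z_0^\top)=\Sigma N_{21}$. Completing the square gives $\cZ_{qp}(N)=\Sigma N_{21}+\sqrt c\,\Sigma^{1/2}\mathbb{B}+\ker\Sigma$. Since $Zx=(I\otimes x^\top)\vecrz(Z^\top)$, it follows that
\begin{equation}\label{eq:slice}
\cE(N)x=Z_0x+\sqrt c\,\Gamma(x)^{1/2}\mathbb{B}+(I\otimes x^\top)\ker\Sigma.
\end{equation}

\begin{definition}
The matrix $N$ is of \emph{product type} if there are $R>0$ and $S\geq0$ such that $\ker\Sigma=(\ker S)\otimes\R^p$ and
\begin{equation}\label{eq:prod}
\Gamma(x)=(x^\top Rx)\,S\quad\text{for all }x\in\R^p.
\end{equation}
\end{definition}

If $N_{22}<0$, the kernel condition is automatic. Partition $\Sigma$ into $p\times p$ blocks $\Sigma_{ij}$. Then $\Gamma(x)_{ij}=x^\top\Sigma_{ij}x$, so \eqref{eq:prod} says that $\Sigma_{ij}+\Sigma_{ij}^\top=2S_{ij}R$ for all $i,j$, which is easy to check. Equivalently, $\Sigma=S\otimes R+\Omega$, where $\Omega$ is a sum of Kronecker products of skew-symmetric matrices.

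The case treated in \cite{HCW} is $R=I$ and $\Omega=0$. The factor $R$ could be removed by a change of coordinates, but $\Omega$ cannot. Among weights $N_{22}<0$, the family of \cite{HCW} has dimension $\binom{q+1}2$. Product type adds $\binom{p+1}2-1+\binom p2\binom q2$ dimensions.

\begin{theorem}\label{th:suff}
Let $N$ be of product type and define
\begin{equation}\label{eq:Q}
Q:=\begin{bmatrix}cR-Z_0^\top S^\dagger Z_0&Z_0^\top S^\dagger\\S^\dagger Z_0&-S^\dagger\end{bmatrix}.
\end{equation}
Then $M\in\cC^+(N)$ if and only if $\cZ_q(Q)\subseteq\cZ_q^+(M)$. If $M_{22}\leq0$ or $N_{22}<0$, this is equivalent to \eqref{eq:LMI}.
\end{theorem}
\begin{proof}
Let $x\neq0$. By \eqref{eq:slice},
$$
\cE(N)x=Z_0x+\{y\mid y^\top S^\dagger y\leq c\,x^\top Rx\}.
$$
The set $\cZ_q(Q)=\{Z_0+\Delta\mid\Delta^\top S^\dagger\Delta\leq cR\}$ has the same slice. One inclusion is immediate. For the other, take $\Delta=yx^\top R/(x^\top Rx)$ and use $Rxx^\top R\leq(x^\top Rx)R$. This gives the first claim. Moreover, $Q\in\mathbf{\Pi}_{p,q}$, and $Q_{22}<0$ if $N_{22}<0$. Hence Lemma~\ref{l:S} gives the second.
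\end{proof}

\section{Methodology}\label{s:meth}
In Sections~\ref{s:lem}--\ref{s:concave}, $N$ is regular. We normalize $c=1$ by scaling $N$. We also normalize $Z_0=0$ by applying to $M$ the congruence with $\left[\begin{smallmatrix}I&0\\Z_0&I\end{smallmatrix}\right]$, which preserves $M_{22}$ and maps LMI tests to LMI tests. For $x\neq0$, put
$$
\varphi(x,y):=y^\top\Gamma(x)^{-1}y.
$$
By \eqref{eq:slice}, the set $\cK:=\{(x,Zx)\mid x\in\R^p,\ Z\in\cE(N)\}$ equals
$$
\cK=\{0\}\cup\{(x,y)\mid x\neq0,\ \varphi(x,y)\leq1\}.
$$
It is closed and invariant under real scalings. Moreover, $\cC(N)$ consists of the forms that are nonnegative on $\cK$, and $\cC^+(N)$ of those that are positive on $\cK\setminus\{0\}$.

We will use the following consequence of the compactness of the unit sphere.
\begin{enumerate}
\item[(P)] Let $\cK'$ be closed and invariant under scalings. Let $F,G$ be quadratic forms with $G\geq0$ on $\cK'$, and $F>0$ at all nonzero points of $\cK'$ where $G=0$. Then $F+\lambda G>0$ on $\cK'\setminus\{0\}$ for large $\lambda$.
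\end{enumerate}

\subsection{Three technical lemmas}\label{s:lem}
The first lemma is a version of the factorization theorem of \cite{GPT}; see \cite[Thm.~3.4]{Sch} and \cite{Faw}. We include a proof for completeness.

\begin{lemma}\label{l:fact}
Let $\cT$ be a nonempty sound LMI test, and let $\cX\subseteq\cK$ be a semialgebraic analytic submanifold of $\R^{p+q}$. There are a dense open set $\cX'\subseteq\cX$ and an analytic vector-valued map $g$ on $\cX'$ with the following property. For each $M\in\cT$, there is an $H\geq0$ such that $M[\xi]=g(\xi)^\top Hg(\xi)$ for all $\xi\in\cX'$.
\end{lemma}
\begin{proof}
Write $\cT=\{M(v)\mid L(v)\geq0\}$ with $M(\cdot)$ and $L(\cdot)$ affine. Restrict $v$ to the affine hull of the feasible set. At a relative interior point $v_0$ of that set, $\ker L(v_0)$ is the common kernel of all $L(v)$. After removing this kernel, we may assume $L(v_0)>0$.

For $\xi\in\cX$, the affine function $v\mapsto M(v)[\xi]$ is nonnegative on the feasible set. By semidefinite duality, there is a square matrix $G$ with
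$$
M(v)[\xi]=\trace\big(G^\top\diag(L(v),1)\,G\big)\quad\text{for all }v.
$$
This is a semialgebraic condition on $(\xi,G)$. We can therefore choose $G$ as a semialgebraic function of $\xi$, and such a function is analytic on a dense open subset of $\cX$ \cite{BCR}. Take $g=\vecrz(G)$ and $H=I\otimes\diag(L(v),1)$.
\end{proof}

Next, we describe a local obstruction to such representations. Give the variables $s,t,h$ the \emph{weights} $2,3,6$, respectively. For $\sigma=\pm1$, define
$$
f_\sigma(s,t):=s^2+t^2+(s^3+\sigma t^2-1)^2-\tfrac14.
$$
This polynomial is positive on $\R^2$, because $s^2+t^2\leq\frac14$ implies $|s^3+\sigma t^2|\leq\frac14$.

\begin{lemma}\label{l:cusp}
Let $g$ be a vector-valued map that is analytic near $0\in\R^2$. There are no matrices $H_\epsilon\geq0$ such that
\begin{equation}\label{eq:limit}
\lim_{\epsilon\downarrow0}\,g(\epsilon^2s,\epsilon^3t)^\top H_\epsilon\,g(\epsilon^2s,\epsilon^3t)=f_\sigma(s,t)
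\end{equation}
for all $(s,t)\in\R^2$.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:limit} holds. We first show that $f_\sigma$ is a sum of squares of polynomials. Let $\cV_d$ consist of the linear combinations of entries of $g$ whose Taylor series contain only monomials of weight at least $d$. These spaces decrease to $\{0\}$. Choose a basis $g_1,\dots,g_k$ of $\cV_0$ made up of bases of complements of $\cV_{d+1}$ in $\cV_d$. Let $\pi_i$ be the part of $g_i$ of lowest weight, and let $d_i$ be that weight. The polynomials $\pi_i$ are linearly independent, and
$$
\gamma_\epsilon(s,t):=\big(\epsilon^{-d_i}g_i(\epsilon^2s,\epsilon^3t)\big)_{i=1}^k\ \to\ \pi(s,t).
$$
Now \eqref{eq:limit} reads $\gamma_\epsilon^\top H_\epsilon'\gamma_\epsilon\to f_\sigma$ for certain $H'_\epsilon\geq0$. Summing over $k$ points at which the values of $\pi$ form a basis of $\R^k$ shows that $H_\epsilon'$ stays bounded. Along a subsequence we obtain $f_\sigma=\pi^\top H'\pi$ with $H'\geq0$.

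Thus $f_\sigma=\sum_iP_i^2$ for polynomials $P_i$. We now use a degree argument familiar from affine curves \cite{Sch00}. Reduce modulo $s^3+\sigma t^2-1$, so that $t^2\equiv\sigma(1-s^3)$ and $P_i\equiv a_i(s)+tb_i(s)$. Comparing the terms free of $t$ gives
$$
\sum_ia_i^2+\sigma(1-s^3)\sum_ib_i^2=s^2-\tfrac14+\sigma(1-s^3).
$$
The two terms on the left, when nonzero, have even and odd degree, so their leading terms cannot cancel. Hence each $a_i$ is affine and each $b_i$ is constant. The coefficient of $s^3$ gives $\sum_ib_i^2=1$. Therefore $\sum_ia_i^2=s^2-\frac14$, which fails at $s=0$.
\end{proof}

The third lemma finds this cusp on the hypersurface $\{\varphi=1\}$. It is modeled on the classical fact that a nondegenerate hypersurface with vanishing cubic form is a quadric \cite{NS}, but we argue directly.

\begin{lemma}\label{l:flex}
Let $p,q\geq2$ and $p+q\geq5$, and suppose that $N$ is not of product type. Every dense subset $\cX'$ of $\{\varphi=1\}$ contains a point $\xi_0$ for which there are $\sigma=\pm1$ and vectors $d_1,d_2,d_3$ such that $\xi_0,d_1,d_2,d_3$ are linearly independent and
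\begin{equation}\label{eq:normal}
\varphi(\xi_0+sd_1+td_2+hd_3)=1+h-s^3-\sigma t^2+\cdots.
\end{equation}
Here, the omitted Taylor terms have weight at least $7$.
\end{lemma}
\begin{proof}
Let $\xi_0=(x,y)\in\cX'$ and $\eta:=\Gamma(x)^{-1}y$. For $v\in\R^p$, write $\Gamma(x+\tau v)=\Gamma_0+\tau\Gamma_1+\tau^2\Gamma(v)$, where $\Gamma_1$ is linear in $v$. Note that $\eta^\top\Gamma_0\eta=1$, and that $\Gamma_1=2\Gamma_0$ for $v=x$. For $z\in\R^q$, define
$$
d(v,z):=(v,\ \Gamma_1\eta+\Gamma_0z),
$$
which is linear and injective in $(v,z)$.

Let $(x_\tau,y_\tau):=\xi_0+\tau d(v,z)$ and $\zeta:=\eta+\tau z$. Since $y_\tau-\Gamma(x_\tau)\zeta=O(\tau^2)$, completing the square gives $\varphi(x_\tau,y_\tau)=2\zeta^\top y_\tau-\zeta^\top\Gamma(x_\tau)\zeta+O(\tau^4)$. Expanding,
\begin{equation}\label{eq:taylor}
\begin{aligned}
\varphi(x_\tau,y_\tau)=1&+\tau(\eta^\top\Gamma_1\eta+2\eta^\top\Gamma_0z)\\
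&+\tau^2\rho(v,z)-\tau^3\mu(v,z)+O(\tau^4),
\end{aligned}
\end{equation}
where
\begin{align*}
\rho(v,z)&:=z^\top\Gamma_0z-\eta^\top\Gamma(v)\eta,\\
\mu(v,z)&:=z^\top\Gamma_1z+2\eta^\top\Gamma(v)z.
\end{align*}
Consider the hyperplanes $\cV:=\{v\mid\eta^\top\Gamma_1\eta=0\}$ and $\cV':=\{z\mid\eta^\top\Gamma_0z=0\}$. On $\cV\times\cV'$, the first-order term in \eqref{eq:taylor} vanishes. On this space, $\rho$ is a nondegenerate quadratic form in $p+q-2\geq3$ variables.

Suppose first that, for some $\xi_0\in\cX'$, there is an $a\in\cV\times\cV'$ with $\rho(a)=0$ and $\mu(a)\neq0$. The $\rho$-orthogonal complement of $a$ has dimension at least two, and its radical is $\R a$. It therefore contains a vector $a'$ with $\rho(a')\neq0$. Take
$$
d_1=d(a),\qquad d_2=d(a'),\qquad d_3=(0,y/2).
$$
The nonconstant monomials of weight at most $6$ are $s$, $t$, $s^2$, $st$, $s^3$, $t^2$ and $h$. Their coefficients on the left of \eqref{eq:normal} are $0$, $0$, $0$, $0$, $-\mu(a)$, $\rho(a')$ and $1$. Rescaling $d_1$ and $d_2$ gives \eqref{eq:normal}.

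The vectors $d_1,d_2$ are independent and tangent to $\{\varphi=1\}$, whereas $d_3$ is not tangent. The first components of all three lie in $\cV$, while $x\notin\cV$. Hence $\xi_0,d_1,d_2,d_3$ are independent, as required.

It remains to exclude that $\rho=0$ implies $\mu=0$ on $\cV\times\cV'$ for all $\xi_0\in\cX'$. Suppose that this is the case. Given nonzero $v\in\cV$ and $z\in\cV'$, scale $z$ so that $\rho(v,\pm z)=0$. Adding the equations $\mu(v,\pm z)=0$ gives $z^\top\Gamma_1z=0$. For arbitrary $v$, apply this to $v-\frac12(\eta^\top\Gamma_1\eta)x\in\cV$. We obtain
$$
\frac{z^\top\Gamma_1z}{z^\top\Gamma_0z}=\frac{\eta^\top\Gamma_1\eta}{\eta^\top\Gamma_0\eta}\quad\text{whenever }\eta^\top\Gamma_0z=0.
$$
By density and homogeneity in $\eta$, this holds for all $v$ and all nonzero $x,\eta,z$. Taking $\Gamma_0$-orthogonal eigenvectors of $\Gamma_0^{-1}\Gamma_1$ for $\eta$ and $z$ shows that all its eigenvalues coincide.

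Thus every directional derivative of $\Gamma$ at $x$ is a multiple of $\Gamma(x)$. Consequently, $\Gamma(x)/\trace\Gamma(x)$ is constant on the connected set $\R^p\setminus\{0\}$. Since $\trace\Gamma(x)$ is a positive definite quadratic form, $N$ is of product type, a contradiction.
\end{proof}

\subsection{The converse of the S-lemma}
We can now state our main result.

\begin{theorem}\label{th:main}
Let $N\in\mathbf{\Pi}_{1,qp}$ be regular and let $(p,q)\neq(2,2)$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $N$ is of product type.
\item[(ii)] There is a $Q\in\mathbb{S}^{p,q}$ such that $\cC^+(N)$ is the set of all $M$ satisfying \eqref{eq:LMI}.
\item[(iii)] $N$ admits a lossless LMI test.
\end{enumerate}
Statements (i) and (ii) are also equivalent for $p=q=2$.
\end{theorem}
\begin{proof}
Theorem~\ref{th:suff} shows that (i) implies (ii), and (ii) clearly implies (iii). If $p=1$ or $q=1$, then (i) always holds. So let $p,q\geq2$ and $p+q\geq5$. Suppose that $\cT$ is a lossless test and that $N$ is not of product type.

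Apply Lemma~\ref{l:fact} to the hypersurface $\cX=\{\varphi=1\}$ to obtain $\cX'$ and $g$. Then choose $\xi_0\in\cX'$ and $d_1,d_2,d_3$ by Lemma~\ref{l:flex}. Put
$$
\xi_\epsilon(s,t,h):=\xi_0+\epsilon^2sd_1+\epsilon^3td_2+\epsilon^6hd_3.
$$
By \eqref{eq:normal}, $\epsilon^{-6}(\varphi(\xi_\epsilon)-1)\to h-s^3-\sigma t^2$ uniformly on compact sets. On the ball
$$
s^2+t^2+(h-1)^2\leq\tfrac14,
$$
the limit is at least $\frac14$. For small $\epsilon$, the image of this ball under $\xi_\epsilon$ is therefore disjoint from $\cK$.

On the span $\mathcal{W}$ of $\xi_0,d_1,d_2,d_3$, define a quadratic form by
$$
\begin{aligned}
F_\epsilon[\lambda\xi_0+\epsilon^2sd_1&+\epsilon^3td_2+\epsilon^6hd_3]\\
&:=s^2+t^2+(h-\lambda)^2-\tfrac14\lambda^2.
\end{aligned}
$$
This form is positive on $(\cK\cap\mathcal{W})\setminus\{0\}$. For $\lambda=0$ this is obvious, and otherwise we scale to $\lambda=1$ and use the previous paragraph. Extend $F_\epsilon$ to $\R^{p+q}$ and add a large multiple of $\dist(\cdot,\mathcal{W})^2$. By (P), we obtain an $M_\epsilon\in\cC^+(N)\subseteq\cT$ that agrees with $F_\epsilon$ on $\mathcal{W}$. Let $H_\epsilon\geq0$ be the corresponding matrix from Lemma~\ref{l:fact}.

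By the implicit function theorem, there is an analytic $\chi$ with $\chi(0,0)=0$ such that
$$
\hat\xi(s,t):=\xi_0+sd_1+td_2+\chi(s,t)d_3\in\cX'
$$
for small $s,t$. By \eqref{eq:normal}, $\epsilon^{-6}\chi(\epsilon^2s,\epsilon^3t)\to s^3+\sigma t^2$. Hence the analytic map $\hat g:=g\circ\hat\xi$ satisfies
$$
\begin{aligned}
&\hat g(\epsilon^2s,\epsilon^3t)^\top H_\epsilon\,\hat g(\epsilon^2s,\epsilon^3t)=M_\epsilon[\hat\xi(\epsilon^2s,\epsilon^3t)]\\
&\quad=s^2+t^2+\big(\epsilon^{-6}\chi(\epsilon^2s,\epsilon^3t)-1\big)^2-\tfrac14\ \to\ f_\sigma(s,t).
\end{aligned}
$$
This contradicts Lemma~\ref{l:cusp}, so (iii) implies (i).

Finally, we show that (ii) implies (i) in all dimensions. Under (ii), $Q+\diag(\beta I,0)\in\cC^+(N)$ for every $\beta>0$, so $Q\geq0$ on $\cK$. If $\xi\notin\cK$, then (P) with $F=-I$ and $G=\dist(\cdot,\R\xi)^2$ gives an $M\in\cC^+(N)$ with $M[\xi]<0$. This forces $Q[\xi]<0$. Thus $\cK=\{\xi\mid Q[\xi]\geq0\}$, and in particular $Q_{22}<0$. The slices are centered at the origin, so $Q_{21}=0$. Comparing slices now gives $\Gamma(x)=-(x^\top Q_{11}x)Q_{22}^{-1}$.
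\end{proof}

\subsection{Concave QMIs}\label{s:concave}
Theorem~\ref{th:main} concerns tests for all $M$, as in the case $N_{22}<0$ of \cite[Thm.~1]{HCW}. In control design one has $M_{22}\leq0$, and the forms $M_\epsilon$ above need not satisfy this. We therefore give a second construction.

Let $\cU\subseteq\R^p$ be the span of $e_1$ and $e_2$. For $x\in\cU$, write $\Gamma(x)=x_1^2G_1+x_1x_2G_2+x_2^2G_3$. Consider the following condition.
\begin{enumerate}
\item[(G)] There is an $E\in\R^{q\times2}$ such that each $E^\top G_iE$ is a multiple of $I_2$ and $\begin{bmatrix}G_1E&G_2E&G_3E\end{bmatrix}$ has rank $6$.
\end{enumerate}

\begin{lemma}\label{l:gen}
If $p\geq2$ and $q\geq6$, then (G) holds for all $N_{22}<0$ outside a semialgebraic set of positive codimension.
\end{lemma}

The proof is a dimension count, which we defer to the appendix.

\begin{theorem}\label{th:concave}
Let $N$ be regular and satisfy (G). Then no sound LMI test contains all $M\in\cC^+(N)$ with $M_{22}\leq0$. In particular, this holds for generic $N_{22}$ if $p\geq2$ and $q\geq6$.
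\end{theorem}
\begin{proof}
Suppose that $\cT$ is such a test. By (G), there is a linear map $x\mapsto\hat x\in\R^2$, bijective on $\cU$, with $E^\top\Gamma(x)E=\|\hat x\|^2I_2$ for $x\in\cU$. The torus
$$
\cX:=\{(x,\Gamma(x)E\omega)\mid x\in\cU,\ \|\hat x\|=\|\omega\|=1\}
$$
lies in $\cK$. Write $\hat x=(\cos\theta,\sin\theta)$ and $\omega=(\cos\psi,\sin\psi)$, and apply Lemma~\ref{l:fact} to $\cX$. After rotating $\hat x$ and $\omega$, and adjusting $E$ accordingly, we may assume that $g$ is analytic near $\theta=\psi=0$. By the rank condition, there is a matrix $\Lambda$ with $\Lambda y=\hat x\otimes\hat x\otimes\omega$ for all $(x,y)\in\cX$.

We claim that every quadratic form $F$ in $(\hat x,\Lambda y)$ that is positive on $\cX$ agrees on $\cX$ with some $M\in\cT$. Take
$$
\begin{aligned}
M:=F&+\lambda_1(\|\hat x\|^2-\|\Lambda y\|^2)\\
&+\lambda_2(\|\hat x\|^2-\|E^\top y\|^2)+\lambda_3\dist(x,\cU)^2.
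\end{aligned}
$$
The three added terms vanish on $\cX$. Choose $\lambda_1$ so large that $M_{22}\leq0$ for all $\lambda_2,\lambda_3\geq0$.

Let $\cK':=\{(x,y)\in\cK\mid x\in\cU\}$. For $(x,y)\in\cK'$ and $\|\hat x\|=\|\omega\|=1$, the Cauchy--Schwarz inequality gives $\omega^\top E^\top y\leq\varphi(x,y)^{1/2}\leq1$. Equality throughout requires $y=\Gamma(x)E\omega$. Hence $\|\hat x\|^2-\|E^\top y\|^2$ is nonnegative on $\cK'$ and vanishes there only at multiples of points of $\cX$. Applying (P) first on $\cK'$ to choose $\lambda_2$, and then on $\cK$ to choose $\lambda_3$, gives $M\in\cC^+(N)$. The claim follows.

The functions $\cos\theta$, $\sin\theta$, $\sin\psi$ and
$$
\begin{aligned}
h:={}&2\sin\theta+2\cos\theta\\
&-(2\cos^2\theta+2\sin\theta\cos\theta+\sin^2\theta)\cos\psi
\end{aligned}
$$
are restrictions to $\cX$ of linear forms in $(\hat x,\Lambda y)$. Moreover,
$$
\begin{aligned}
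h={}&2\sin\theta\,(1-\cos\theta)-(1-\cos\theta)^2\\
&+(1-\cos\psi)(1+\cos^2\theta+2\sin\theta\cos\theta).
\end{aligned}
$$
Thus $\epsilon^{-6}h(\epsilon^2s,\epsilon^3t)\to s^3+t^2$. Since $\|\hat x\|=1$ on $\cX$, the function
$$
F_\epsilon:=\epsilon^{-4}\sin^2\theta+\epsilon^{-6}\sin^2\psi+(\epsilon^{-6}h-\cos\theta)^2-\tfrac14
$$
is the restriction of a quadratic form in $(\hat x,\Lambda y)$. It satisfies $F_\epsilon(\epsilon^2s,\epsilon^3t)\to f_1(s,t)$ uniformly on compact sets.

For small $\epsilon$, $F_\epsilon$ is positive on $\cX$. Otherwise, along a sequence $\epsilon\to0$, there would be points with $F_\epsilon\leq0$. At these points, $|\sin\theta|\leq\epsilon^2/2$, $|\sin\psi|\leq\epsilon^3/2$ and $|h|\leq3\epsilon^6/2$. Adding $\pi$ to both angles leaves $F_\epsilon$ unchanged, so we may assume $\theta\to0$. As $h(0,\pi)=4$, also $\psi\to0$. Then $(\theta/\epsilon^2,\psi/\epsilon^3)$ is bounded, and $f_1\leq0$ at any limit point, which is impossible.

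By the claim and Lemma~\ref{l:fact}, $F_\epsilon=g^\top H_\epsilon g$ near $\theta=\psi=0$ with $H_\epsilon\geq0$. This contradicts Lemma~\ref{l:cusp}.
\end{proof}

\subsection{An S-lemma without structural assumptions}
Although no single LMI works in general, a sequence of LMIs does. We now allow any $N\in\mathbf{\Pi}_{1,qp}$ and drop the normalizations. As in \cite[Prop.~2]{HCW}, define
$$
F_M(x):=\diag(x,I_q\otimes x^\top)^\top M\diag(x,I_q\otimes x^\top).
$$
Its entries are quadratic forms in $x$, and
$$
F_M(x)[(1,\vecrz(Z^\top))]=x^\top M_Zx.
$$
We say that $M$ \emph{passes the test of order} $r\geq1$ if there are a $\beta>0$ and a sum of squares $\alpha$, homogeneous of degree $2r$, such that
\begin{equation}\label{eq:sos}
\|x\|^{2r-2}F_M(x)-\alpha(x)N-\beta\|x\|^{2r}e_1e_1^\top
\end{equation}
equals $V(x)^\top V(x)$ for some polynomial matrix $V$. In terms of Gram matrices, this is an LMI test with blocks of sizes $\binom{p+r-1}r$ and $(1+qp)\binom{p+r-1}r$.

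\begin{theorem}\label{th:all}
Let $N\in\mathbf{\Pi}_{1,qp}$ and $M\in\mathbb{S}^{p,q}$, with $M_{22}\leq0$ or $N_{22}<0$. Then $M\in\cC^+(N)$ if and only if $M$ passes the test of some order. In that case,
$$
\kappa:=\sup_{Z\in\cE(N)}\lambda_{\max}(M_Z)/\lambda_{\min}(M_Z)
$$
is finite, and every order $r$ with $2r>(p-1)(\kappa-1)$ works.
\end{theorem}
\begin{proof}
If $M$ passes a test, evaluating \eqref{eq:sos} at $(1,\vecrz(Z^\top))$ gives $M_Z\geq\beta I$ for all $Z\in\cE(N)$.

Conversely, let $M\in\cC^+(N)$. Suppose that $0\neq\vecrz(\Delta^\top)\in\ker N_{22}$. Then $M_{22}\leq0$, and $M_{Z_0+\tau\Delta}>0$ for all real $\tau$. This forces $M_{22}\Delta=0$ and $M_{12}\Delta+\Delta^\top M_{21}=0$, so that $M_{Z+\Delta}=M_Z$ for all $Z$. Thus $N$ and all $F_M(x)$ annihilate $\{0\}\times\ker N_{22}$. Restricting them to the orthogonal complement of this space, we may assume $N_{22}<0$. In particular, $\kappa<\infty$ by compactness.

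For a unit vector $u\in\R^p$, put
$$
\tilde F(u):=(2r+p)F_M(u)-\textstyle\sum_{i=1}^pF_M(e_i).
$$
For $Z\in\cE(N)$, its value at $(1,\vecrz(Z^\top))$ is
$$
\begin{aligned}
(2r+p)&u^\top M_Zu-\trace M_Z\\
&\geq\big(2r-(p-1)(\kappa-1)\big)\lambda_{\min}(M_Z)>0.
\end{aligned}
$$
The scalar case of Lemma~\ref{l:S} gives $\alpha_u\geq0$ and $\beta_u>0$ with $\tilde F(u)-\alpha_uN\geq\beta_ue_1e_1^\top$.

By Carath\'eodory's theorem, there are finitely many unit vectors $u_j$ and weights $w_j>0$ that reproduce the spherical average of all polynomials of degree at most $2r+2$. Let $c_r$ be the average of $(e_1^\top u)^{2r}$, so that $c_{r+1}=c_r(2r+1)/(2r+p)$. Put $k_j(x):=w_j(x^\top u_j)^{2r}/c_r$. Rotational invariance gives $\sum_jk_j(x)=\|x\|^{2r}$ and
$$
\sum_jk_j(x)u_ju_j^\top=\|x\|^{2r-2}\,\frac{2r\,xx^\top+\|x\|^2I}{2r+p}.
$$
Since $F_M(u)$ is linear in $uu^\top$, it follows that
$$
\sum_jk_j(x)\tilde F(u_j)=2r\|x\|^{2r-2}F_M(x).
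$$
Take $\alpha:=\frac1{2r}\sum_j\alpha_{u_j}k_j$ and $\beta:=\frac1{2r}\min_j\beta_{u_j}$. Then \eqref{eq:sos} is a sum of the squares $k_j$ times constant positive semidefinite matrices, and so has the required form.
\end{proof}

The dependence of the order on $M$ is unavoidable in the situations of Theorems~\ref{th:main} and~\ref{th:concave}, since a uniform order would give a test that these theorems exclude.

\section{Data-driven control design}\label{s:dd}
We return to $p=n$, $q=n+m$ and the matrix $N$ computed from the data. Let $M(\theta)$, $\theta\in\Theta$, be a family with $M_{22}(\theta)\leq0$. The data are \emph{informative for $M$-control} \cite[Def.~1]{HCW} if $M(\theta)\in\cC^+(N)$ for some $\theta$.

\begin{corollary}\label{c:dd}
For any $\Phi\in\mathbf{\Pi}_{1,nT}$, the following hold.
\begin{enumerate}
\item[(i)] The data are informative for $M$-control if and only if some $M(\theta)$ passes the test of some order.
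\item[(ii)] If $N$ is of product type, they are informative if and only if some $M(\theta)$ satisfies \eqref{eq:LMI} with $Q$ as in \eqref{eq:Q}.
\item[(iii)] If $N$ is regular and not of product type, no LMI decides for all $M$ whether $M_Z>0$ holds for every compatible system.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorems~\ref{th:all}, \ref{th:suff} and~\ref{th:main}, respectively, noting that $q>p$.
\end{proof}

If $D$ has full row rank, the linear map $\Phi_{22}\mapsto N_{22}$ in \eqref{eq:N22} is onto. So for $n\geq2$, $n+m\geq6$ and regular $N$, Theorem~\ref{th:concave} applies to generic $\Phi_{22}$.

Quadratic stabilization asks for $P>0$ and $K$ such that $P-(A+BK)P(A+BK)^\top>0$ for all compatible $(A,B)$. It can now be treated for every noise model, by LMIs whose size at each order is independent of $T$.

\begin{corollary}
The data are informative for quadratic stabilization if and only if there are $P>0$, $L\in\R^{m\times n}$ and a symmetric $Y$ such that
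$$
\begin{bmatrix}Y&\left[\begin{smallmatrix}P\\L\end{smallmatrix}\right]\\\left[\begin{smallmatrix}P\\L\end{smallmatrix}\right]^\top&P\end{bmatrix}\geq0
$$
and $\diag(P,-Y)$ passes the test of some order. In that case, $K=LP^{-1}$ stabilizes all compatible systems.
\end{corollary}
\begin{proof}
Put $Y_K:=\left[\begin{smallmatrix}I\\K\end{smallmatrix}\right]P\left[\begin{smallmatrix}I\\K\end{smallmatrix}\right]^\top$. The stabilization condition is $\diag(P,-Y_K)\in\cC^+(N)$. For $L=KP$, the displayed inequality says that $Y\geq Y_K$. Theorem~\ref{th:all} then gives sufficiency, and it gives necessity with $Y=Y_K$.
\end{proof}

\section{Illustrative examples}\label{s:ex}
Throughout this section, $J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$.

\subsection{Rotationally invariant noise}
Let $n=2$, let $D$ have full row rank, and suppose that $\Phi_{22}<0$ is invariant under a common rotation of all noise samples. This means that $\Phi_{22}=\phi\otimes I+\phi'\otimes J$, with $\phi$ symmetric and $\phi'$ skew-symmetric. For $\phi'\neq0$, Assumption~1 of \cite{HCW} fails.

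The matrices $P\otimes I+P'\otimes J$ form an algebra, which contains $N_{22}$ by \eqref{eq:N22}, and hence also $\Sigma$. By symmetry, $\Sigma=S\otimes I+S'\otimes J$ with $S'$ skew-symmetric. Thus $\Gamma(x)=\|x\|^2S$, and Corollary~\ref{c:dd}(ii) gives an exact LMI with one multiplier for every such dataset.

\subsection{Changing a single weight}
Let $n=2$, $m=1$ and $T=3$, and let $D$ be invertible. For $\delta>-1$, consider the noise bound
$$
\|W\|_{\mathrm F}^2+\delta\,W_{23}^2\leq1.
$$
Then $N$ is regular and
$$
\Gamma(x)=D^{-\top}\diag\Big(\|x\|^2,\ \|x\|^2,\ x_1^2+\frac{x_2^2}{1+\delta}\Big)D^{-1}.
$$
By Theorem~\ref{th:main}, a lossless LMI test exists if and only if $\delta=0$. An arbitrarily small change in the weight of one noise entry therefore rules out every exact LMI.

\subsection{The case $p=q=2$}
Let $c=1$, $Z_0=0$ and $\Sigma=I_4+3\vecrz(I_2)\vecrz(I_2)^\top$. Then $\Gamma(x)=\|x\|^2I+3xx^\top$, so $N$ is not of product type. The boundary of the slice at $x$ consists of the points $Z(\theta)x$, where $Z(\theta)=2\cos\theta\,I+\sin\theta\,J$.

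If $M_{22}\leq0$, concavity shows that $M\in\cC^+(N)$ if and only if $M_{Z(\theta)}>0$ for all $\theta$. By the matrix Fej\'er--Riesz theorem, this is an LMI condition on $M$. So in this smallest case, product type is not necessary for an exact LMI for concave QMIs.

\section{Conclusion}\label{s:con}
We have identified the structure behind the S-lemma of \cite{HCW}. For regular ellipsoids with $(p,q)\neq(2,2)$, either the ellipsoid is of product type and one multiplier suffices, or no lossless LMI exists at all. For arbitrary ellipsoids, a sequence of LMIs gives necessary and sufficient conditions, at an order controlled by a condition number.

Some questions remain open. For $p=q=2$, we have only characterized exactness of the form \eqref{eq:LMI}, and we do not know whether a larger LMI always exists. For concave QMIs, our impossibility result is generic and needs $q\geq6$, so it is not a classification. Finally, our negative results concern tests valid for all $M$, or for all $M$ with $M_{22}\leq0$. They do not exclude an LMI tailored to one particular design problem.

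\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{l:gen}]
Let $d$ be the dimension of the space of symmetric triples $G=(G_1,G_2,G_3)$. Let $\mathcal{B}$ be the semialgebraic set of pairs $(G,E)$ such that $E$ has rank $2$, each $E^\top G_iE$ is a multiple of $I_2$, and the rank in (G) is less than $6$.

Fix $E$ of rank $2$. The conditions on $E^\top G_iE$ define a subspace of dimension $d-6$, and the rank is deficient only on a proper algebraic subset of it. Indeed, by a congruence we may take $E=\begin{bmatrix}e_1&e_2\end{bmatrix}$. The choice $G_iE=\begin{bmatrix}e_{2i-1}&e_{2i}\end{bmatrix}$ is then admissible and gives rank $6$. Hence $\dim\mathcal{B}\leq d-7+2q$.

Now fix $G$ with $G_1>0$ for which (G) fails. Identify $E$ with the vector $\zeta\in\mathbb{C}^q$ whose real and imaginary parts are its columns. Then $E^\top G_iE$ is a multiple of $I_2$ if and only if $\zeta^\top G_i\zeta=0$. These three homogeneous complex equations define a set of real dimension at least $2q-6$. Every nonzero solution has $E$ of rank $2$, because $G_1>0$, and so gives a point of $\mathcal{B}$.

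The fiber of $\mathcal{B}$ over such a $G$ thus has dimension at least $2q-6$. Consequently, these triples form a semialgebraic set of dimension at most $d-1$. The lemma follows because $\Sigma\mapsto G$ is linear and onto, and $\Sigma=-N_{22}^{-1}$.
\end{proof}

\end{document}
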